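# Homogeneous Finsler manifolds of constant positive flag curvature are Randers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify homogeneous Finsler manifolds of constant flag curvature $K\equiv1$. Apart from the Riemannian ones, they form a one-parameter family of Katok metrics on odd-dimensional spheres and homogeneous lens spaces. In particular, there is no non-Randers homogeneous Finsler sphere with $K\equiv1$, which settles a problem stated by M. Xu. We also prove the local classification, with no completeness assumption.

## 1. Introduction

Finsler metrics are smooth off the zero section and strongly convex, but need not be reversible. Manifolds are connected and have dimension $n\ge2$.

Let $F_0$ be the round metric of the unit sphere $S^n$. For $k\ge2$ and $0<\varepsilon<1$, let $F_\varepsilon$ be the metric on $S^{2k-1}\subset\mathbb C^k$ whose indicatrix at $x$ is
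$$\{\varepsilon\, ix+u:\ u\in T_xS^{2k-1},\ |u|=1\}.$$
These are $U(k)$-invariant Randers metrics of Katok type [Ka]. They have $K\equiv1$; see [BS] for $k=2$ and [BRS] in general.

### Previous results

Bao, Robles and Shen [BRS] classified Randers metrics of constant flag curvature. Bryant [Br] constructed non-Randers metrics with $K\equiv1$ on every $S^n$. Kim and Min [KM] showed that reversible Finsler spheres with $K\equiv 1$ are Riemannian.

For a homogeneous Finsler sphere with $K\equiv1$, the best results I know of are due to Xu:

* If it has a prime closed geodesic of length $2\pi$, it is Riemannian [X2, Theorem 1.1].
* If it is a geodesic orbit space, it is Randers. This covers every case except $S^{4k-1}$ with connected isometry group $Sp(k)$ [X1, X2].

These results leave open the $Sp(k)$-invariant metrics whose antipodal map has finite order greater than $2$, including left-invariant metrics on $S^3$. Whether non-Randers examples exist is stated as an open problem in [X2].

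### New results

**Theorem A.** *Let $(M,F)$ be a homogeneous Finsler manifold with $K\equiv1$. Then either $F$ is Riemannian, or $(M,F)$ is isometric to $(S^{2k-1}/\mathbb Z_m,F_\varepsilon)$ for a unique triple $k\ge2$, $m\ge1$, $0<\varepsilon<1$. Here $\mathbb Z_m$ acts by scalar multiplication. In particular, $F$ is Randers.*

**Theorem B.** *Let $(M,F)$ be a Finsler manifold with $K\equiv1$, not necessarily complete. Suppose that the germs of Killing fields at a point $x$ span $T_xM$. Then a neighbourhood of $x$ is isometric to an open subset of $(S^n,F_\varepsilon)$ for some $\varepsilon\in[0,1)$, with $\varepsilon=0$ if $n$ is even.*

Theorem A contains both results of Xu, and its proof uses neither. To recover the first, note that the unit speed geodesics of $F_\varepsilon$ are $t\mapsto e^{i\varepsilon t}(x\cos t+u\sin t)$ [Ro]. None of them closes at time $2\pi$ if $0<\varepsilon<1$.

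Homogeneity cannot be weakened to cohomogeneity one, since Bryant's family contains $O(n)$-invariant non-Randers metrics on $S^n$.

**Corollary C.** *A homogeneous Finsler manifold of constant flag curvature is Riemannian, locally Minkowski, or homothetic to some $(S^{2k-1}/\mathbb Z_m,F_\varepsilon)$.*

*Proof.* A homogeneous metric is complete in both directions, and its Cartan tensor and the vertical derivative of that tensor are bounded on the unit tangent bundle. Under these hypotheses, Akbar-Zadeh [AZ] proved that constant $K<0$ implies Riemannian and $K\equiv0$ implies locally Minkowski. For $K>0$, rescale and apply Theorem A. ∎

### Method

When $K\equiv1$, the slit cotangent bundle is Kähler, and the complexified isometry group acts on it. For $Sp(1)$ on $S^3$ and $Sp(2)$ on $S^7$, we determine the generic isotropy algebras of this action. Their form forces the indicatrix to have constant mean curvature with respect to the round inner product, so it is a round sphere. All other transitive actions reduce to these two.

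Isometries of $F$ preserve its Binet–Legendre Riemannian metric [MT]. Hence the isometry group is a Lie group, compact if $M$ is compact, and a Killing field on a connected open set is determined by its 1-jet at a point.

## 2. The Kähler cone

In this section $M$ is compact and $K\equiv1$. Let $\Sigma$ be the unit tangent bundle, with projection $\mathrm{pr}$ and fibres $\Sigma_x$. For $y\in\Sigma_x$, let $g_y$ be the fundamental tensor and $\gamma_y$ the geodesic with initial velocity $y$. Put
$$p=p_y=g_y(y,\cdot),\qquad N_y=\ker p_y=T_y\Sigma_x .$$
Let $\lambda=p\circ d\,\mathrm{pr}$ be the Hilbert contact form. Its Reeb field $R$ generates the geodesic flow $\varphi_t$. All tensors are extended complex multilinearly.

We use the standard theory of Jacobi fields [BCS]. The map $v\mapsto J(t)=d(\mathrm{pr}\circ\varphi_t)v$ identifies $\ker\lambda_y$ with the space of normal Jacobi fields along $\gamma_y$. Taking $(J(0),J'(0))$ identifies it with $N_y\oplus N_y$. In these terms $d\varphi_t$ is time translation, and
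$$J''=-J,\qquad d\lambda(J_1,J_2)=g_y(J_1',J_2)-g_y(J_1,J_2').\tag{1}$$

Let $Y=\Sigma\times\mathbb R$, with coordinate $s$ on $\mathbb R$. Define
$$\Omega=d(e^s\lambda),\qquad IJ=J',\qquad I\partial_s=R,\qquad IR=-\partial_s .$$
The $(0,1)$-bundle of the almost complex structure $I$ is
$$T^{0,1}Y=E\oplus\mathbb C(\partial_s+iR),\qquad E=\{J\in\ker\lambda\otimes\mathbb C:\ J'=-iJ\}.$$

The next lemma is the cone version of Bryant's Kähler structure on the space of geodesics [Br, Theorem 1]. We include a proof, in the spirit of adapted complex structures [LS].

**Lemma 1.** *$(Y,I,\Omega)$ is Kähler. Isometries of $F$ and translations in $s$ act holomorphically on $Y$.*

*Proof.* Let $u_1,\dots,u_{n-1}$ be a local frame of $N$. For $a\in\mathbb C$, let $X_j(a)$ be the complex vector field $(au_j,u_j)$ on $\Sigma$.

For $a=-\tan t$ with $t$ real, these fields span $\{J:J(t)=0\}$. This distribution is the pullback of $\ker d\,\mathrm{pr}$ by $\varphi_t$, so it is involutive. Hence
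$$[X_j(a),X_l(a)]\wedge X_1(a)\wedge\dots\wedge X_{n-1}(a)=0$$
for all real $a$. The left side is polynomial in $a$, so it also vanishes at $a=i$. Thus $E$ is involutive.

The flow $\varphi_t$ preserves $E$, so $T^{0,1}Y$ is involutive. By the Newlander–Nirenberg theorem, $I$ is integrable. By (1), $\Omega$ is $I$-invariant and $\Omega(v,Iv)>0$ for $v\neq0$. The last assertion is clear from the construction. ∎

A Killing field $\xi$ lifts to a field $\tilde\xi$ on $\Sigma$, which we also regard as a field on $Y$. It preserves $\lambda$ and $I$, and $\lambda(\tilde\xi)=p(\xi)$. For Killing fields $\xi,\eta$ we therefore have $\tilde\xi(\lambda(\tilde\eta))=p([\xi,\eta])$, which gives
$$d\lambda(\tilde\xi,\tilde\eta)=p([\xi,\eta]).\tag{2}$$

A complex Killing field restricts to a Jacobi field along $\gamma=\gamma_y$. So
$$\xi(\gamma(t))=p_y(\xi)\,\dot\gamma(t)+e^{it}u^+_\xi(t)+e^{-it}u^-_\xi(t),\tag{3}$$
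where $u^\pm_\xi$ are parallel complex normal fields.

Let $\mathfrak g$ be a Lie algebra of Killing fields, with complexification $\mathfrak g_{\mathbb C}$. For $y\in\Sigma_x$ put
$$\mathfrak s_y=\{\xi\in\mathfrak g_{\mathbb C}:\tilde\xi(y)\in E_y\}=\{\xi\in\mathfrak g_{\mathbb C}:\ p_y(\xi)=0,\ u^+_\xi=0\}.$$

**Lemma 2.**

(a) *If $\xi\in\mathfrak s_y$, then $p_y([\xi,\bar\xi])=-2i\,g_y(\xi,\bar\xi)$.*

(b) *If $\xi\in\mathfrak s_y$ is real, or if $\xi\in\mathfrak s_y$ vanishes at $x$, then $\tilde\xi(y)=0$.*

(c) *The simply connected complex group $G_{\mathbb C}$ with Lie algebra $\mathfrak g_{\mathbb C}$ acts holomorphically on $Y$, with isotropy algebra $\mathfrak s_y$ at $(y,s)$.*

*Proof.* Part (a) follows from (1), (2) and $J'=-iJ$.

For (b), $E_y$ contains no nonzero real vector. Also, an element of $E_y$ with $J(0)=0$ has $J'(0)=0$.

For (c), let $\xi+i\eta$, with $\xi,\eta\in\mathfrak g$, act by the real holomorphic field $\tilde\xi+I\tilde\eta$. These fields are complete, because they are invariant under translations in $s$ and $\Sigma$ is compact. By Palais' theorem [Pa] they integrate to an action of $G_{\mathbb C}$. The field $\tilde\xi+I\tilde\eta$ vanishes exactly where $\tilde\xi+i\tilde\eta\in T^{0,1}Y$. Since $\tilde\xi+i\tilde\eta$ has no $\partial_s$-component, this means that it lies in $E$. ∎

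## 3. The mean curvature of the indicatrix

Now let $M=S^n\subset\mathbb R^{n+1}$ with $n$ odd, and let $F$ have $K\equiv1$. Let $\mathfrak g\subset\mathfrak{so}(n+1)$ be a subalgebra such that the fields $\xi_A(x)=Ax$, $A\in\mathfrak g$, are Killing for $F$. We identify $A$ with $\xi_A$ and note that $[\xi_A,\xi_B](x)=(BA-AB)x$.

Write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product and for its bilinear extension to $\mathbb C^{n+1}$.

**Lemma 3.** *Let $y\in\Sigma_x$. Suppose that $\mathfrak s_y$ contains a complex subspace $\mathfrak a$ such that*
$$AB=0\ \text{ for all }A,B\in\mathfrak a,\qquad \dim_{\mathbb C}\mathfrak ax=\frac{n-1}2 .$$
*Then the hypersurface $\Sigma_x$ of the Euclidean space $T_xS^n$ has mean curvature $1$ at $y$.*

Here mean curvature is the average of the principal curvatures.

*Proof.* The images of the elements of $\mathfrak a$ span an isotropic subspace of $\mathbb C^{n+1}$, since $\langle Au,Bv\rangle=-\langle u,ABv\rangle=0$. Extend it to an isotropic subspace $U$ of dimension $(n+1)/2$. Every $A\in\mathfrak a$ annihilates $U$, because $\langle Au,v\rangle=-\langle u,Av\rangle=0$ for $u\in U$ and all $v$.

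Since $U\cap\bar U=0$, the map $\mathrm{Re}:U\to\mathbb R^{n+1}$ is bijective. So there is a real vector $e$ with $x-ie\in U$. Isotropy gives $|e|=1$ and $e\perp x$. For $A\in\mathfrak a$ we get
$$Ae=-iAx,\qquad \langle e,Ax\rangle=i\langle e,Ae\rangle=0 .$$

The space $V=\mathfrak ax$ is isotropic, so $V\oplus\bar V$ is a hyperplane in $T_xS^n\otimes\mathbb C$. Both $p=p_y$ and $\langle e,\cdot\rangle$ vanish on it. Hence $p=c\langle e,\cdot\rangle$ for a real $c\neq0$. For $A\in\mathfrak a$ and $v=Ax$,
$$p([\xi_A,\xi_{\bar A}])=c\bigl(-\langle\bar Ae,Ax\rangle+\langle Ae,\bar Ax\rangle\bigr)=-2ic\,\langle v,\bar v\rangle .$$
By Lemma 2(a), $g_y(v,\bar v)=c\langle v,\bar v\rangle$ for all $v\in V$. In particular $c>0$, so $c=|p|$.

Let $(v_j)$ be a unitary basis of $V$. The vectors $\sqrt2\,\mathrm{Re}\,v_j$ and $\sqrt2\,\mathrm{Im}\,v_j$ form a Euclidean orthonormal basis of $N_y$. Thus the Euclidean trace of $g_y|_{N_y}$ is
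$$2\sum_j g_y(v_j,\bar v_j)=(n-1)|p| .$$

Finally, the function $F|_{T_xS^n}$ has differential $p$ at $y$, and its Hessian agrees with $g_y$ on $N_y$. So the second fundamental form of its level set $\Sigma_x$ is $g_y|_{N_y}/|p|$, which has trace $n-1$. ∎

We combine this with Alexandrov's theorem [Al]: a closed connected embedded hypersurface of Euclidean space with constant mean curvature $1$ is a round sphere of radius $1$.

## 4. The three-sphere

**Proposition 4.** *Let $F$ be a left-invariant Finsler metric on $S^3=Sp(1)$ with $K\equiv1$. Then every indicatrix is a round sphere of radius $1$.*

*Proof.* Let $G=Sp(1)$, and let $\xi_1,\xi_2,\xi_3$ be a basis of the Killing fields generating left translations. Consider the holomorphic section
$$\Delta=\tilde\xi_1^{1,0}\wedge\tilde\xi_2^{1,0}\wedge\tilde\xi_3^{1,0}$$
of $\Lambda^3T^{1,0}Y$. It vanishes at $(y,s)$ exactly when $\mathfrak s_y\ne0$.

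*Step 1: a trivialization.* The map
$$J+aR+b\,\partial_s\ \longmapsto\ J'(0)+iJ(0)+(b+ia)y$$
from $T_{(y,s)}Y\otimes\mathbb C$ onto $T_xS^3\otimes\mathbb C$ has kernel $T^{0,1}Y$. Together with the volume form of $g_y$, it gives a smooth trivialization of $\Lambda^3T^{1,0}Y$. In this trivialization $\Delta$ becomes a smooth $G$-invariant function $\delta:\Sigma\to\mathbb C$, independent of $s$.

By (3), the image of $\tilde\xi(\varphi_ty)$ under this map is $ip_y(\xi)\dot\gamma(t)+2ie^{it}u_\xi^+(t)$. The normal space has dimension two, so computing the determinant in a parallel orthonormal frame gives
$$\delta(\varphi_ty)=e^{2it}\delta(y).\tag{4}$$

It follows that $\delta$ has a zero. Otherwise it would have a smooth argument $\theta$ on the simply connected manifold $\Sigma\cong S^3\times S^2$. Then (4) would give $R\theta=2$, which is impossible at a maximum of $\theta$.

*Step 2: $\Delta\equiv0$.* Suppose not. We use an index count, as in Hopf's theorem on constant mean curvature spheres.

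Let $\Sigma_1\cong S^2$ be the indicatrix at the identity. Left translations give $Y\cong G\times\mathbb R\times\Sigma_1$. The zero set of $\Delta$ is $G\times\mathbb R\times Z$, where $Z\subset\Sigma_1$ is nonempty by Step 1.

This zero set is a complex analytic hypersurface, so it has locally finite four-dimensional measure. Hence $Z$ is finite. For $z\in Z$, the group $G\times\mathbb R$ acts on $Y$ by biholomorphisms and is transitive on the component $L_z=G\times\mathbb R\times\{z\}$. So every point of $L_z$ is regular, and $L_z$ is a complex submanifold.

On $L_z$, the form $\lambda$ is the pullback of the left-invariant form $\beta_z$ on $G$ with value $p_z$ at the identity. The complex orientation of $L_z$ is therefore given by
$$\Omega^2|_{L_z}=2e^{2s}\,ds\wedge\beta_z\wedge d\beta_z .$$
Every left-invariant 1-form $\beta$ on $Sp(1)$ satisfies $\beta\wedge d\beta=\kappa|\beta|^2\,\mathrm{vol}$, with one fixed constant $\kappa\neq0$. Hence the complex orientations of all the $L_z$ correspond to the same orientation of $G\times\mathbb R$.

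Orient $\Sigma_1$ so that the resulting product orientation is the complex orientation of $Y$. Near a point of $L_z$ we have $\delta=f^mu$. Here $f$ is a holomorphic defining function of $L_z$, $m\ge1$, and $u$ is smooth and nowhere zero. By our choice of orientation, the winding number of $\delta|_{\Sigma_1}$ around $z$ is $m>0$.

But the winding numbers of a complex function with finitely many zeros on a closed oriented surface sum to zero. This contradicts $Z\neq\emptyset$. So $\mathfrak s_y\ne0$ for every $y$.

*Step 3: the elements of $\mathfrak s_y$ are nilpotent.* Suppose $A\in\mathfrak s_y\subset\mathfrak{sl}(2,\mathbb C)$ is not nilpotent. Then $A$ is conjugate under $SL(2,\mathbb C)$ to a nonzero complex multiple of some $A_0\in\mathfrak{sp}(1)\setminus0$.

By Lemma 2(c), $A_0\in\mathfrak s_{y'}$ for some $y'$. By Lemma 2(b), the Killing field $\xi_{A_0}$ then has a zero. This is impossible, since $G$ acts freely on $S^3$.

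*Step 4: conclusion.* For $y\in\Sigma_x$, choose $A\in\mathfrak s_y\setminus0$. The module $\mathbb H\otimes_{\mathbb R}\mathbb C$ is the sum of two copies of $\mathbb C^2$, so $A^2=0$ on it by Step 3. Also $Ax\ne0$, because the action is free.

Lemma 3 applies with $\mathfrak a=\mathbb CA$. So $\Sigma_x$ has constant mean curvature $1$, and Alexandrov's theorem finishes the proof. ∎

## 5. The seven-sphere

**Proposition 5.** *Let $F$ be an $Sp(2)$-invariant Finsler metric on $S^7\subset\mathbb H^2$ with $K\equiv1$. Then every indicatrix is a round sphere of radius $1$.*

*Proof.* Let $G=Sp(2)$ and $\mathfrak g=\mathfrak{sp}(2)$, so that $\dim G=10$ and $\dim_{\mathbb R}Y=14$. The symbol $i$ denotes the imaginary unit of the complexification, which commutes with all quaternions.

Let $e_1,e_2$ be the standard basis of $\mathbb H^2$ and put $x=e_1$. The isotropy group of $x$ is $\{\mathrm{diag}(1,q):|q|=1\}$. Choose $y_0\in\Sigma_x$ with $p_{y_0}=c\langle e_2,\cdot\rangle$, $c>0$. This covector has trivial isotropy in $G$. So the tangent space $T$ to the $G$-orbit of $(y_0,0)\in Y$ has dimension $10$.

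*Step 1: the $G_{\mathbb C}$-orbit of $(y_0,0)$ is open and dense.* Put
$$Q=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\mathfrak k=\mathbb RQ\oplus(\mathrm{Im}\,\mathbb H)\,\mathrm{Id}\subset\mathfrak g .$$
For $A\in\mathfrak g$ we have $p_{y_0}(Ax)=\frac c2\,\mathrm{Re}\,\mathrm{tr}(Q^*A)$. The elements of $\mathfrak k$ commute with $Q$. By (2), the four-dimensional space $\mathfrak k\cdot y_0$ therefore lies in the symplectic orthogonal $T^\Omega$. Since $\dim T^\Omega=4$,
$$T^\Omega=\mathfrak k\cdot y_0\subset T.\tag{5}$$

The orthogonal complement of $T$ in the Kähler metric is $I(T^\Omega)\subset IT$. So $T+IT$ is the whole tangent space of $Y$. Thus the $G_{\mathbb C}$-orbit $\mathcal O$ of $(y_0,0)$ is open, and $\dim_{\mathbb C}\mathfrak s_{y_0}=10-7=3$.

The set where the holomorphic fields $\tilde\xi^{1,0}$, $\xi\in\mathfrak g$, span $T^{1,0}Y$ is the complement of a proper analytic subset of the connected manifold $Y$. So it is connected and dense. It is also a union of open orbits, and hence equals $\mathcal O$.

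*Step 2: the geodesic $\gamma=\gamma_{y_0}$.* We have $R(y_0)\in T^\Omega$, since $T$ is tangent to $\Sigma$. By (5), $R(y_0)=\tilde\xi_C(y_0)$ for some $C=\alpha Q+b\,\mathrm{Id}\in\mathfrak k$. Applying $\lambda$ gives $\alpha c=1$, so $\alpha>0$. The geodesic flow commutes with $G$, so
$$\gamma(t)=e^{tC}e_1=e^{\alpha tQ}e_1\,e^{tb}.$$

*Step 3: computing $\mathfrak s_{y_0}$.* Consider the real symmetric matrices
$$P(\theta)=e^{\theta Q}\begin{pmatrix}0&0\\0&1\end{pmatrix}e^{-\theta Q}=\tfrac12\mathrm{Id}+e^{2i\theta}P_++e^{-2i\theta}\bar P_+,\qquad P_+=\frac14\begin{pmatrix}-1&i\\ i&1\end{pmatrix}.$$
By Step 2, $P(\alpha t)\gamma(t)=0$.

Fix $q\in\mathrm{Im}\,\mathbb H$. Let $\eta_0,\eta_+,\eta_-$ be the complex Killing fields given by the elements $\frac12q\,\mathrm{Id}$, $qP_+$, $q\bar P_+$ of $\mathfrak g_{\mathbb C}$. For all real $t$,
$$\eta_0(\gamma(t))+e^{2i\alpha t}\eta_+(\gamma(t))+e^{-2i\alpha t}\eta_-(\gamma(t))=0 .$$

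Insert (3) and work in a parallel frame.

* The tangential part has the distinct frequencies $0,\pm2\alpha$. So $p_{y_0}(\eta_+)=0$.
* The normal part has the frequencies $\pm1$, $2\alpha\pm1$, $-2\alpha\pm1$. As $\alpha>0$, the frequency $2\alpha+1$ is strictly larger than the other five. So its coefficient $u^+_{\eta_+}$ vanishes.

Hence $qP_+\in\mathfrak s_{y_0}$. Since $\dim_{\mathbb C}\mathfrak s_{y_0}=3$,
$$\mathfrak s_{y_0}=\{qP_+:\ q\in\mathrm{Im}\,\mathbb H\otimes_{\mathbb R}\mathbb C\}.$$
As $P_+^2=0$, we have $AB=0$ for all $A,B\in\mathfrak s_{y_0}$.

*Step 4: conclusion.* Let $y\in\Sigma_x$ have nonzero second quaternionic coordinate and satisfy $(y,0)\in\mathcal O$. Such $y$ are dense in $\Sigma_x$. Indeed, $\mathcal O=\{(y,s):\dim_{\mathbb C}\mathfrak s_y=3\}$ is open, dense and invariant under $G\times\mathbb R$.

By Lemma 2(c), $\mathfrak s_y$ is conjugate to $\mathfrak s_{y_0}$. So it has dimension $3$, and all products of its elements vanish.

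If $A\in\mathfrak s_y$ and $Ax=0$, then $\tilde\xi_A(y)=0$ by Lemma 2(b). Since $y$ has trivial isotropy in $G$, the real and imaginary parts of $A$ vanish. Thus $\dim_{\mathbb C}\mathfrak s_yx=3$.

By Lemma 3, $\Sigma_x$ has mean curvature $1$ on a dense set, and hence everywhere. Alexandrov's theorem and homogeneity finish the proof. ∎

## 6. Proof of Theorem A

### The simply connected case

A homogeneous Finsler manifold is complete. A complete simply connected Finsler manifold with $K\equiv1$ is homeomorphic to a sphere ([Sh]; see also [BFIMZ, §2]).

By the classification of compact connected Lie groups acting transitively and effectively on spheres ([MS], [Bo]; see [Be, 7.13]), we may assume that $M=S^n\subset\mathbb R^{n+1}$ and that $F$ is invariant under one of the following standard linear groups $G$:
$$SO(n+1),\quad G_2,\quad Spin(7),\quad Sp(k)\ (k\ge1),\quad SU(k)\ (k\ge3),\quad Spin(9).$$
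The remaining transitive groups contain one of these, and $SU(2)=Sp(1)$.

Fix $x\in S^n$, with isotropy group $G_x$. If an indicatrix is a round sphere of radius $1$, its centre $w$ satisfies $|w|<1$, because it encloses the origin.

The fixed set $S'$ of a group of linear isometries of $F$ is totally geodesic, so $F|_{S'}$ has $K\equiv1$ [XD, §2.4]. Suppose that $x\in S'$ and every $G_x$-orbit in $T_xS^n$ meets $T_xS'$. Suppose also that $\Sigma_x\cap T_xS'$ is a round unit sphere whose centre $w$ is fixed by $G_x$. Then $\Sigma_x$ is the round unit sphere with centre $w$. We use this observation in Cases 2–4.

**Case 1: $SO(n+1)$, $G_2$ on $S^6$, or $Spin(7)$ on $S^7$.** The isotropy group is transitive on directions. So $F$ is a constant multiple of $F_0$, and $K\equiv1$ gives $F=F_0$.

**Case 2: $Sp(k)$ on $S^{4k-1}$.** Take $x=e_1$. For $k=1$, Proposition 4 shows that $\Sigma_x$ is a round unit sphere with centre $xq$, for some $q\in\mathrm{Im}\,\mathbb H$.

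For $k\ge2$, apply Proposition 5 to the fixed sphere $S'=S^7$ of $Sp(k-2)$. The centre of $\Sigma_x\cap T_xS'$ is fixed by the isotropy group of $x$ in $Sp(2)$. So it has the form $xq$ with $q\in\mathrm{Im}\,\mathbb H$, and it is fixed by $G_x=Sp(k-1)$. Every $G_x$-orbit in $T_xS^n=\mathrm{Im}\,\mathbb H\oplus\mathbb H^{k-1}$ meets $T_xS'$. Hence $\Sigma_x$ is again the round unit sphere with centre $xq$.

By invariance, the centre at any point $x'$ is $x'q$. If $q=0$, then $F=F_0$. Otherwise right multiplication by $q/|q|$ is an orthogonal complex structure on $\mathbb H^k$, and with respect to it $F=F_{|q|}$.

**Case 3: $SU(k)$ on $S^{2k-1}$, $k\ge3$.** The groups $SU(k-1)$ and $U(k-1)$ have the same orbits on $T_xS^n=\mathbb R\,ix\oplus\mathbb C^{k-1}$. So $F$ is $U(k)$-invariant, and we replace $G$ by $U(k)$.

The fixed sphere $S'=S^3$ of $U(k-2)$ carries a $U(2)$-invariant metric, to which Proposition 4 applies. The centre of $\Sigma_x\cap T_xS'$ is fixed by the isotropy group $U(1)\subset U(2)$. So it equals $a\,ix$ for a real number $a$, and it is fixed by $G_x$. Every $G_x$-orbit meets $T_xS'$. Hence $F=F_{|a|}$, after complex conjugation if $a<0$.

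**Case 4: $Spin(9)$ on $S^{15}$.** The isotropy group $Spin(7)$ acts on $T_xS^{15}=\mathbb R^7\oplus\mathbb R^8$ by the vector and spin representations. It is transitive on $S^6\times S^7$, with stabilizer $L=SU(3)$. Hence $F$ is reversible.

The fixed space of $L$ in $T_xS^{15}$ is $\mathbb R\oplus\mathbb R^2$, and it meets every $G_x$-orbit. So the fixed set of $L$ in $S^{15}$ is a great $3$-sphere $S'$.

The evaluation map $\mathfrak{spin}(9)\to T_xS^{15}$ is surjective and $L$-equivariant. It therefore maps the $L$-fixed vectors onto $T_xS'$. Thus the identity component of the centralizer of $L$ is transitive on $S'$. By the classification above, its image in $SO(4)$ contains $Sp(1)$ acting by left multiplication, up to conjugation in $O(4)$.

By Proposition 4, $\Sigma_x\cap T_xS'$ is a round unit sphere. Its centre is $0$ by reversibility. So $F=F_0$.

### The general case

Suppose $F$ is not Riemannian. The connected isometry group of $M$ lifts to a connected transitive group $\tilde G$ of isometries of the universal cover, and $\tilde G$ commutes with the deck group $\Gamma$. By the simply connected case, the universal cover is $(S^{2k-1},F_\varepsilon)$ with $\varepsilon>0$.

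The centres of the indicatrices of $F_\varepsilon$ determine the field $\varepsilon\,ix$. The indicatrices translated to the origin determine the round metric. So $\varepsilon$ is an isometry invariant, and the full isometry group is $U(k)$.

Since $\tilde G\subset U(k)$ is transitive on the sphere, it is irreducible on $\mathbb C^k$. By Schur's lemma, the finite group $\Gamma$ consists of scalars. Thus $\Gamma=\mathbb Z_m$. Finally, $k$ and $m$ are determined by the dimension and the fundamental group. ∎

## 7. Proof of Theorem B

By Theorem A, it suffices to find a homogeneous Finsler manifold containing an isometric copy of a neighbourhood of $x$.

Let $\mathfrak g$ be the finite-dimensional Lie algebra of germs of Killing fields at $x$, and $\mathfrak h$ the subalgebra of those vanishing at $x$. Shrink $M$ so that these fields are defined on $M$ and span every tangent space. Their flows show that every point of $M$ has a neighbourhood isometric to a neighbourhood of $x$.

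Let $G$ be the simply connected Lie group whose local left action is generated by $\mathfrak g$. Let $H$ be the connected subgroup corresponding to $\mathfrak h$. We do not know that $H$ is closed, so we cannot simply take $G/H$.

Define a left-invariant function $\hat F$ on $TG$ by $\hat F(\xi)=F(\xi(x))$ for $\xi\in\mathfrak g$. It is right $H$-invariant, and it is unchanged by adding vectors tangent to the cosets $gH$.

For $a\in G$, the map $o_a(g)=(a^{-1}g)\cdot x$ is a submersion from a neighbourhood of $a$ to $M$. The kernel of $do_a$ is the tangent distribution of the cosets, and $o_a^*F=\hat F$. Hence any two of these submersions differ locally by a local isometry of $M$.

**The case $n=2$.** If $\mathfrak h=0$, then $(G,\hat F)$ is the required homogeneous manifold. If $\mathfrak h\ne0$, then $F|_{T_xM}$ is invariant under the rotations of the Binet–Legendre metric. So $F$ is Riemannian of curvature $1$, and the theorem holds.

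**The case $n\ge3$.** We construct a sphere in polar coordinates.

Choose a linear right inverse $y\mapsto\xi_y$ of the evaluation map $\mathfrak g\to T_xM$. Then $\eta(y)=R(y)-\tilde\xi_y(y)$ is a smooth vector field tangent to the compact manifold $\Sigma_x$. For $y\in\Sigma_x$, solve
$$\dot u=\eta(u),\qquad \dot f=f\,\xi_u,\qquad u(0)=y,\quad f(0)=1 .$$
The solutions exist for all time and give a smooth map $f:\Sigma_x\times\mathbb R\to G$.

Whenever $a^{-1}f$ is near the identity, $(a^{-1}f)\cdot u$ is an integral curve of $R$. So the curves $t\mapsto o_a(f(y,t))$ are unit speed geodesics.

Differentiating in a direction $v\in T_y\Sigma_x$ gives Jacobi fields along these geodesics, which correspond to each other under the transition isometries. At $t=0$ the field vanishes and has derivative $v$. Since $K\equiv1$, it is normal and has length $|\sin t|\,g_y(v,v)^{1/2}$ for all $t$. This has two consequences.

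1. On $P_0=\Sigma_x\times(0,\pi)$, the maps $o_a\circ f$ are local diffeomorphisms. So $f^*\hat F$ is a Finsler metric on $P_0$ that is locally isometric to $M$, and its $t$-lines are unit speed geodesics.
2. The map $y\mapsto f(y,\pi)$ is everywhere tangent to the cosets. Since $\Sigma_x$ is connected, $f(y,\pi)=a\,h(y)$ for some $a\in G$ and a smooth map $h:\Sigma_x\to H$.

For small $t>0$, the map $o_1\circ f(y,t)=\gamma_y(t)$ identifies the corresponding end of $P_0$ isometrically with a punctured forward ball about $x$.

For $t$ near $\pi$, put
$$\Phi(y,t)=o_a\bigl(f(y,t)\,h(y)^{-1}\bigr).$$
The invariance properties of $\hat F$ give $\Phi^*F=f^*\hat F$. So $\Phi$ is a local isometry for $t<\pi$. Each curve $t\mapsto\Phi(y,t)$ is a unit speed geodesic that reaches $x$ at time $\pi$, with a velocity $\sigma(y)\in\Sigma_x$ depending smoothly on $y$. Thus
$$\Phi(y,t)=\gamma_{\sigma(y)}(t-\pi).$$
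It follows that $\sigma$ is a local diffeomorphism of $\Sigma_x\cong S^{n-1}$. Since $n\ge3$, it is a diffeomorphism. Therefore $\Phi$ identifies the other end of $P_0$ isometrically with a punctured backward ball about $x$.

Glue in the two balls. The result is a compact smooth Finsler manifold $P$, homeomorphic to $S^n$, in which every point has a neighbourhood isometric to a neighbourhood of $x$.

The stalks of the sheaf of Killing fields on $P$ all have the same finite dimension. By unique continuation, this sheaf is locally constant. As $P$ is simply connected, every germ extends to a global Killing field. These fields span every tangent space, and they are complete because $P$ is compact. So $P$ is homogeneous, and Theorem A applies. ∎

## References

[AZ] H. Akbar-Zadeh, *Sur les espaces de Finsler à courbures sectionnelles constantes*, Acad. Roy. Belg. Bull. Cl. Sci. 74 (1988).

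[Al] A. D. Alexandrov, *A characteristic property of spheres*, Ann. Mat. Pura Appl. 58 (1962).

[BCS] D. Bao, S.-S. Chern, Z. Shen, *An Introduction to Riemann–Finsler Geometry*, Springer, 2000.

[BRS] D. Bao, C. Robles, Z. Shen, *Zermelo navigation on Riemannian manifolds*, J. Differential Geom. 66 (2004).

[BS] D. Bao, Z. Shen, *Finsler metrics of constant positive curvature on the Lie group $S^3$*, J. London Math. Soc. 66 (2002).

[Be] A. Besse, *Einstein Manifolds*, Springer, 1987.

[Bo] A. Borel, *Some remarks about Lie groups transitive on spheres and tori*, Bull. Amer. Math. Soc. 55 (1949); *Le plan projectif des octaves et les sphères comme espaces homogènes*, C. R. Acad. Sci. Paris 230 (1950).

[Br] R. Bryant, *Some remarks on Finsler manifolds with constant flag curvature*, Houston J. Math. 28 (2002); arXiv:math/0107228.

[BFIMZ] R. Bryant, P. Foulon, S. Ivanov, V. Matveev, W. Ziller, *Geodesic behavior for Finsler metrics of constant positive flag curvature on $S^2$*, J. Differential Geom. 117 (2021); arXiv:1710.03736.

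[Ka] A. Katok, *Ergodic perturbations of degenerate integrable Hamiltonian systems*, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973).

[KM] C.-W. Kim, K. Min, *Finsler metrics with positive constant flag curvature*, Arch. Math. 92 (2009).

[LS] L. Lempert, R. Szőke, *Global solutions of the homogeneous complex Monge–Ampère equation and complex structures on the tangent bundle of Riemannian manifolds*, Math. Ann. 290 (1991).

[MT] V. Matveev, M. Troyanov, *The Binet–Legendre metric in Finsler geometry*, Geom. Topol. 16 (2012).

[MS] D. Montgomery, H. Samelson, *Transformation groups of spheres*, Ann. of Math. 44 (1943).

[Pa] R. Palais, *A global formulation of the Lie theory of transformation groups*, Mem. Amer. Math. Soc. 22 (1957).

[Ro] C. Robles, *Geodesics in Randers spaces of constant curvature*, Trans. Amer. Math. Soc. 359 (2007).

[Sh] Z. Shen, *Finsler manifolds of constant positive curvature*, Contemp. Math. 196 (1996).

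[X1] M. Xu, *Geodesic orbit spheres and constant curvature in Finsler geometry*, arXiv:1804.10780.

[X2] M. Xu, *Homogeneous Finsler sphere with constant flag curvature*, arXiv:1906.02942.

[XD] M. Xu, S. Deng, *Towards the classification of odd dimensional homogeneous reversible Finsler spaces with positive flag curvature*, arXiv:1504.03018.
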